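\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{\large\bfseries On the minimum number of independent transversals in balanced multipartite graphs with an odd number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_r(n)$ be the smallest maximum degree of an $r$-partite graph with parts of size $n$ and no independent transversal. Let $f_r(n,t)$ be the least possible number of independent transversals when the maximum degree is at most $\Delta_r(n)-t$. The study of $f_r(n,t)$ goes back to a question of Erd\H{o}s from 1972. Its order of magnitude was found by Bollob\'as, Erd\H{o}s and Szemer\'edi for $r=3$, and by Tang and Zhao for even $r$. We settle the remaining cases: for every odd $r\ge5$ and all $1\le t\le\Delta_r(n)$,
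\[
f_r(n,t)=\Theta_r(t^2n^{r-2}).
\]
For the same values of $r$, we also show that maximum degree at most $\Delta_r(n)-C_{r,s}n^{1-1/s}$ forces an independent set with $s$ vertices in each part. The exponent is sharp for $s=2,3$, and for every $s$ we identify the correct order of the second term with a bipartite Zarankiewicz function. This answers the odd case of a question of Di Braccio and Illingworth.
\end{abstract}

\section{Introduction}

Write $\mathcal G_r(n)$ for the class of $r$-partite graphs whose parts $V_1,\dots,V_r$ all have size $n$. An \emph{independent transversal}, or IT, is an independent set with exactly one vertex in each part. Thus an IT is a copy of $K_r$ in the $r$-partite complement. Erd\H{o}s~\cite{Er72} and Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} asked, in the complementary form, for the smallest maximum degree $\Delta_r(n)$ of a graph in $\mathcal G_r(n)$ with no IT. After work of Graver (see~\cite{BES75}), Jin~\cite{Jin92} and Haxell~\cite{Ha01}, the answer was completed by Szab\'o and Tardos~\cite{ST06} and by Haxell and Szab\'o~\cite{HS06}:
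\[
\Delta_{2k}(n)=\Delta_{2k+1}(n)=\left\lceil\frac{kn}{2k-1}\right\rceil .
\]

Erd\H{o}s also asked how many ITs there must be once the degree condition guarantees one. Let $\tau(G)$ be the number of ITs of $G$, and for integers $1\le t\le\Delta_r(n)$ put
\[
f_r(n,t)=\min\{\tau(G):G\in\mathcal G_r(n),\ \Delta(G)\le\Delta_r(n)-t\}.
\]
Di Braccio and Illingworth~\cite[Problem 6.3]{DI24} raised the companion question for blow-ups. An IT$(s)$ is an independent set with exactly $s$ vertices in each part. Let $g_r(n,s)$ be the largest integer $t\ge0$ for which some $G\in\mathcal G_r(n)$ with $\Delta(G)\le\Delta_r(n)-t$ has no IT$(s)$.

\begin{problem}[\cite{Er72,BES75,DI24}]\label{prob}
For fixed $r\ge3$ and $s\ge2$, how large are $f_r(n,t)$ and $g_r(n,s)$?
\end{problem}

Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} showed that $t^3\le f_3(n,t)\le4t^3$ for $n\ge5t$, and that $f_r(n,t)=\Theta(n^r)$ when $t$ is linear in $n$. Fang and Xu~\cite{FX26} recently improved both constants for $r=3$ and large $n$. Di Braccio and Illingworth~\cite{DI24} proved that $g_3(n,s)=O(n^{1-1/s})$. Jin~\cite{Jin98} obtained $f_4(n,1)=\Theta(n^3)$. Haxell and Szab\'o~\cite{HS06} conjectured that $f_r(n,1)=\Theta(n^{r-1})$ for all even $r$, and suggested the smaller bound $O(n^{r-2})$ for odd $r$. The even case was resolved by Tang and Zhao.

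\begin{theorem}[\cite{TZ25}]
For fixed even $r\ge4$, fixed $s\ge2$ and large $n$, we have $f_r(n,t)=\Theta(tn^{r-1})$ and $g_r(n,s)=O(n^{1-1/s})$.
\end{theorem}

Under stronger degree conditions, which do not depend on $r$, ITs are counted in~\cite{CHKW26} and blow-ups are found in~\cite{DLZ25}. To our knowledge, the order of neither function was known for any odd $r\ge5$.

In this paper, we determine both orders for every odd $r\ge5$. Let $\zeta_s(n)$ be the largest $m$ for which there are $m$-element sets $F_1,\dots,F_m\subseteq\{1,\dots,n\}$, not necessarily distinct, such that any $s$ of them have fewer than $s$ common elements. Our first result comes from an explicit construction.

\begin{theorem}\label{thm:upper}
Let $r\ge5$ be odd. Then $f_r(n,t)\le4r^4t^2n^{r-2}$ for all $1\le t\le\Delta_r(n)$. Moreover, $g_r(n,s)\ge\lfloor\zeta_s(n)/(2r)\rfloor$ for every $s\ge2$ and all sufficiently large $n$.
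\end{theorem}

Our main result shows that the construction is optimal up to constant factors.

\begin{theorem}\label{thm:lower}
Let $r\ge5$ be odd and let $s\ge2$. There are constants $c_r,C_{r,s}>0$ such that, for all $n$ and all $1\le t\le\Delta_r(n)$,
\[
f_r(n,t)\ge c_rt^2n^{r-2}\qquad\text{and}\qquad g_r(n,s)\le C_{r,s}\,\zeta_s(n).
\]
\end{theorem}

Let $z(n;s)$ be the maximum number of edges in a $K_{s,s}$-free graph in $\mathcal G_2(n)$. Then
\[
\frac{z(n;s)}{2n}\le\zeta_s(n)=O(n^{1-1/s}).
\]
The first bound follows by passing to a subgraph of minimum degree at least $z(n;s)/(2n)$, and the second follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}. Hence $g_r(n,s)=O(n^{1-1/s})$. This is sharp whenever $z(n;s)=\Omega(n^{2-1/s})$, which is known for $s=2,3$~\cite{KST54,Br66} and conjectured for all $s$. Our proof uses the removal lemma and does not give useful values of $c_r$ and $C_{r,s}$.

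In outline, the proof resembles that of Fang and Xu~\cite{FX26}. They orient a tripartite graph so that triangles become directed cycles, cut it at an initial segment of an acyclic ordering, and finish with a local estimate in the pieces. We make such a cut in an auxiliary digraph whose vertices are dense bipartite subgraphs (Lemma~\ref{lem:cut}), and we use their summation of degrees around a directed cycle in Lemma~\ref{lem:cycle}. The bipartite subgraphs come from the induced matching configurations of Haxell and Szab\'o~\cite{HS06}, which we combine with the removal lemma as Tang and Zhao~\cite{TZ25} did. The structure theorem of~\cite{HS06} does not apply here, since the removal lemma may take us above the threshold. The main new steps are a stability statement valid at the threshold (Lemma~\ref{lem:partition}) and a local theorem in which $t$ does not appear (Theorem~\ref{thm:local}).

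Section~\ref{sec:construction} contains the construction. The partition lemma is proved in Section~\ref{sec:partition}, and Theorem~\ref{thm:lower} in Section~\ref{sec:local}.

We use the following notation. From now on, $r=2k+1$ with $k\ge2$, and $[m]=\{1,\dots,m\}$. The parts of a multipartite graph are independent sets, and $\pi(v)$ is the index of the part containing $v$. For an index set $M$, let $V_M=\bigcup_{i\in M}V_i$. An \emph{IT on $M$} is an IT of the subgraph induced by $V_M$. We put $N(U)=\bigcup_{u\in U}N(u)$ and say that $U$ \emph{dominates} $W$ if $W\subseteq N(U)$. A vertex or set is \emph{complete} to $W$ if all edges between it and $W$ are present.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:construction}

Let $D=\Delta_r(n)-t$ and $\sigma=kn-(2k-1)D$. The formula for $\Delta_r(n)$ gives
\begin{equation}\label{eq:sigma}
t\le(2k-1)(t-1)+1\le\sigma\le(2k-1)t.
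\end{equation}
If $n<4k\sigma$, then $n<2r^2t$, and the bound on $f_r(n,t)$ follows from $f_r(n,t)\le n^r$. So assume that $n\ge4k\sigma$, which is equivalent to $\lceil n/2\rceil+\sigma\le D$.

We first make $k$ parts act as a single small part, using a standard operation (see~\cite{ST06,HW24}). Let $A_1=V_1$. For $j=1,\dots,k-1$, choose $D$-element sets $L_j\subseteq A_j$ and $L_j'\subseteq V_{j+1}$, join them completely, and put
\[
A_{j+1}=(A_j\setminus L_j)\cup(V_{j+1}\setminus L_j').
\]
This is possible because $D\le n$ and $|A_j|=jn-2(j-1)D>D$ for $j\le k$. By induction, every IT on $[j]$ meets $A_j$. The set $A=A_k$ has $D+\sigma$ vertices, all of them isolated so far. In the same way we obtain a set $B$ from $V_{k+1},\dots,V_{2k}$.

Choose $\sigma$-element sets $X\subseteq A$ and $Y\subseteq B$, and split $V_r$ into sets $C_1,C_2$ of size at most $\lceil n/2\rceil$. We complete the graph $G$ as follows.
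\begin{enumerate}[label=(\arabic*)]
\item Make $C_1$ complete to $A\setminus X$, and make $C_2$ complete to $B\setminus Y$.
\item For each $x\in X$, choose a $\sigma$-element set $F_x\subseteq B\setminus Y$ and join $x$ to $B\setminus F_x$.
\item For each $y\in Y$, choose a $\sigma$-element set $F_y\subseteq A\setminus X$ and join $y$ to $A\setminus F_y$.
\end{enumerate}
The vertices of $A\setminus X$ and $B\setminus Y$ have degree at most $\lceil n/2\rceil+\sigma\le D$, and all other vertices have degree $D$.

Every IT meets both $A$ and $B$. If it meets $C_1$, then it contains some $x\in X$ and hence a vertex of $F_x$. The case of $C_2$ is symmetric. Therefore
\[
\tau(G)\le(|C_1|+|C_2|)\sigma^2n^{r-3}\le r^2t^2n^{r-2}.
\]

For the second assertion, let $m=\zeta_s(n)$ and $t=\lfloor m/(2r)\rfloor$. Since $\lfloor\sqrt n\rfloor\le m=o(n)$, for large $n$ we have $t\ge1$, $n\ge4k\sigma$ and $\sigma\le m/2$. Take $m$ sets as in the definition of $\zeta_s(n)$, and split $[n]$ into two halves of size at most $\lceil n/2\rceil\le D$. One half contains at least $m/2$ elements from each of at least $m/2$ of the sets. We can therefore choose the sets $F_x$ so that no $s$ of them have $s$ common elements, and likewise the sets $F_y$.

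Suppose that $U$ is an IT$(s)$. Every transversal of $U$ meets $A$, so $U\cap V_i\subseteq A$ for some $i$. Thus $|U\cap A|\ge s$, and similarly $|U\cap B|\ge s$. By symmetry, assume that $U$ meets $C_1$. Then $U\cap A\subseteq X$, and $U\cap B\subseteq F_x$ for all $x\in U\cap A$. This contradicts the choice of the sets $F_x$ and proves Theorem~\ref{thm:upper}.

\section{A partition lemma for the proof of Theorem~\ref{thm:lower}}\label{sec:partition}

This section shows that a graph with few ITs has $k$ parts in which a single outside vertex destroys almost all independent transversals. We begin with the conventions needed to state this.

We consider sequences of graphs with $k$ fixed and $n\to\infty$. Vertices and vertex sets depend on $n$, and estimates concerning all vertices of a set are uniform. We pass to subsequences freely. In particular, index sets are taken to be constant, and each of boundedly many vertex sets is taken to be either \emph{negligible} (of size $o(n)$) or \emph{linear} (of size $\Omega(n)$). The \emph{weight} of a vertex set $U$ is
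\[
w(U)=(2k-1)|U|/n.
\]
We write $a\lesssim b$ for $a\le b+o(1)$ and $a\approx b$ for $a=b+o(1)$. For sets, $U\approx W$ means that the symmetric difference is negligible.

A multipartite graph is \emph{admissible} if $w(V_i)\approx2k-1$ for every part and $w(N(v))\lesssim k$ for every vertex. A vertex $y$ \emph{blocks} a set $S\subseteq[r]$ in $G$ if $|S|=k$, $\pi(y)\notin S$, and $G-N(y)$ has $o(n^k)$ ITs on $S$.

\begin{lemma}\label{lem:partition}
Let $G$ be an admissible $r$-partite graph with $\tau(G)=o(n^r)$. Then, along a subsequence, some vertex blocks some set $S\subseteq[r]$.
\end{lemma}

The graph removal lemma (see~\cite{CF13}) states that, for fixed $p\ge2$, a graph with $O(n)$ vertices and $o(n^p)$ copies of $K_p$ can be made $K_p$-free by deleting $o(n^2)$ edges. We apply it to the partite complement. If $\varepsilon n^2$ edges are changed, we then discard the vertices incident with more than $\sqrt\varepsilon\,n$ of them. This gives the following form.

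\begin{lemma}\label{lem:removal}
If a $p$-partite graph with parts of size at most $n$ has $o(n^p)$ ITs, then all ITs can be destroyed by deleting a negligible set of vertices and adding $o(n)$ edges at each remaining vertex.
\end{lemma}

\subsection{Cutting along an acyclic ordering}

Let $|M|\ge2$. A \emph{frame on $M$} consists of $|M|-1$ pairs $(L_e,L_e')$ of nonempty subsets of $V_M$, all disjoint, with the following property: for every choice of $x_e\in L_e$ and $x_e'\in L_e'$, the pairs $\pi(x_e)\pi(x_e')$ form a spanning tree on $M$. If $L$ is one set of a pair, then $L'$ denotes the other.

The next lemma is related to the splitting theorem for minimally unsatisfiable formulas with one more clause than variables~\cite{AL86,DDK98}.

\begin{lemma}\label{lem:cut}
Every frame on $M$ has a pair $(L,L')$ for which there is a partition $M=S\cup S'$ such that $L\subseteq V_S$, $L'\subseteq V_{S'}$, exactly $|S|-1$ of the other pairs lie in $V_S$, and the remaining $|S'|-1$ lie in $V_{S'}$.
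\end{lemma}

\begin{proof}
Identify a pair of indices with its incidence vector in $\mathbb F_2^M$, and let $E_e=\{\pi(x)\pi(x'):x\in L_e,\ x'\in L_e'\}$. Any choice of one vector from each $E_e$ is a basis of the space of vectors with coordinate sum zero. Fix one such basis $(b_e)$. Every vector in $E_e$ can replace $b_e$, so it has $b_e$-coordinate $1$. For $e\ne f$, draw an arc from $e$ to $f$ if some vector in $E_e$ has $b_f$-coordinate $1$.

Suppose that this digraph has a directed cycle, and let $e_1,\dots,e_\ell$ be a shortest one. Choose $a_i\in E_{e_i}$ giving the arc to $e_{i+1}$, with indices modulo $\ell$. The cycle has no chord, so $a_i=b_{e_i}+b_{e_{i+1}}$ modulo the span of the vectors $b_f$ with $f$ off the cycle. Hence $\sum_ia_i$ lies in that span. But the $a_i$ together with these $b_f$ form a basis, a contradiction.

Thus there is an acyclic ordering. Let $e$ be its first element, and let $S,S'$ be the components obtained by deleting $b_e$ from the tree $(b_f)$. A pair of indices has $b_e$-coordinate $1$ exactly when it joins $S$ to $S'$. So every pair in $E_e$ joins $S$ to $S'$, and no pair in $E_f$ does for $f\ne e$. The lemma follows, as the two components have $|S|-1$ and $|S'|-1$ edges.
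\end{proof}

\subsection{Finding frames}

A \emph{configuration on $M$}, where $|M|\ge2$, is a set $I\subseteq V_M$ inducing a perfect matching with $|M|-1$ edges whose images under $\pi$ form a spanning tree on $M$. This is an induced matching configuration in the sense of~\cite{HS06}. The next lemma is essentially due to Haxell and Szab\'o~\cite{HS06}. We include a proof of the form that we use.

\begin{lemma}\label{lem:domination}
Let $R$ be a multipartite graph with no IT. There are a nonempty index set $M$ and a set $I\subseteq V_M$ dominating $V_M$ with $|I|\le2|M|-2$. If equality holds and $|M|\ge2$, then $I$ is a configuration on $M$. Given an edge $xy$ such that $R-xy$ has an IT, we may also require $x,y\in I$.
\end{lemma}

\begin{proof}
Let $K$ be a largest index set on which there is an IT, and let $h\notin K$. A \emph{state} consists of an IT $T$ on $K$ and vertices $x_1,\dots,x_\ell$, with $\ell\ge0$, subject to the following condition. With
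\[
Y_j=N(x_j)\cap T,\qquad I_j=\bigcup_{i\le j}(\{x_i\}\cup Y_i),\qquad M_j=\{h\}\cup\bigcup_{i\le j}\pi(Y_i),
\]
we require $Y_j\ne\varnothing$ and $x_j\in V_{M_{j-1}}\setminus N(I_{j-1})$ for $j\in[\ell]$. The sets $Y_j$ are then disjoint. Choose a state with $(|Y_1|,\dots,|Y_\ell|,\infty)$ lexicographically least.

Suppose that $z\in V_{M_\ell}\setminus N(I_\ell)$. Then $z$ has no neighbor in $T$, since otherwise we could append it. The choice of $K$ gives $z\notin V_h$, so $z$ shares a part with some $u\in Y_j$. Replace $u$ by $z$ in $T$. This preserves $Y_1,\dots,Y_{j-1}$ and removes $u$ from $Y_j$. If $Y_j$ is still nonempty, then $x_1,\dots,x_j$ gives a smaller state. Otherwise $x_j$ has no neighbor in the new $T$, and we repeat the replacement with the sequence $x_1,\dots,x_{j-1}$ and $z=x_j$. The index decreases each time, so we eventually reach a smaller state, a contradiction.

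Thus $I=I_\ell$ dominates $V_M$, where $M=M_\ell$. We have $|M|=1+\sum_j|Y_j|$ and $|I|=\ell+\sum_j|Y_j|\le2|M|-2$. In the case of equality, each $Y_j$ is a single vertex. Then $I$ induces a matching whose $j$th edge joins a new part to an earlier one, so $I$ is a configuration.

For the last assertion, an IT of $R-xy$ contains $x$ and $y$. Deleting $x$ from it gives a state with $h=\pi(x)$, $x_1=x$ and $Y_1=\{y\}$. The smaller states constructed above retain these properties, so we may minimize among such states.
\end{proof}

If $R$ is admissible, has at most $r$ parts, and $n$ is large, then comparing weights in Lemma~\ref{lem:domination} gives $(2k-1)|M|\le k|I|$. This implies $|M|\ge2k$, and it would imply $|M|\ge3k>r$ if $|I|\le2|M|-3$. Hence
\begin{equation}\label{eq:sizes}
|M|\in\{2k,2k+1\}\quad\text{and $I$ is a configuration on $M$.}
\end{equation}
Since $k+1<2k$, Lemma~\ref{lem:removal} and~\eqref{eq:sizes} have the following consequence.

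\begin{lemma}\label{lem:many}
An admissible graph has $\Omega(n^{k+1})$ ITs on every set of $k+1$ indices.
\end{lemma}

Let $I$ be a configuration on $M$. For $v\in I$, let $v'$ be its neighbor in $I$. Delete $\pi(v)\pi(v')$ from the tree, let $M_v(I)$ be the component containing $\pi(v)$, and define
\[
Q_v=Q_v(I)=V_{M_v(I)}\setminus N(I\setminus\{v,v'\}).
\]
These sets have the following properties.
\begin{enumerate}[label=(Q\arabic*),leftmargin=3em]
\item\label{q:part} We have $v\in Q_v$, and $Q_v,Q_{v'}$ partition $V_M\setminus N(I\setminus\{v,v'\})$. If $Q_v\subseteq N(v')$ for all $v\in I$, then the sets $Q_v$ are pairwise disjoint.
\item\label{q:swap} If $x\in Q_v$ and $x'\in Q_{v'}$ are adjacent, then replacing $v,v'$ by $x,x'$ gives a configuration on $M$.
\item\label{q:extend} If $x\in Q_v$ and $x'\in Q_{v'}$ are nonadjacent, then $\{x,x'\}$ extends to an IT on $M$ using vertices of $I$.
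\item\label{q:none} Suppose that there is no IT on $M$. Then $Q_v$ is complete to $Q_{v'}$, and every vertex of $V_M$ with no neighbor in $I\setminus\{v'\}$ lies in $Q_v$. In particular, $I$ dominates $V_M$.
\end{enumerate}
The first two follow from the definitions. For~\ref{q:extend}, root the two components at $\pi(x)$ and $\pi(x')$, and take from each remaining edge the end farther from the root. Property~\ref{q:none} follows from~\ref{q:part} and~\ref{q:extend}.

A configuration $I$ on $M$ is \emph{tight} if $V_M\setminus N(I)$ is negligible. Its edge $vv'$ is \emph{exceptional} if $Q_v$ is not complete to $Q_{v'}$.

\begin{lemma}\label{lem:tight}
Suppose that all neighborhoods have weight $\lesssim k$, that $w(V_M)\gtrsim2k(|M|-1)$, and that $Q_v(J)\subseteq N(v')$ for every tight configuration $J$ on $M$ and every $v\in J$. Let $I$ be a tight configuration on $M$ with at most one exceptional edge. For $v\in I$, let $L_v$ be the union of those sets $Q_v(I)\cap V_i$ that are linear, together with $v$ if $vv'$ is exceptional. Then $w(L_v)\approx k$, and the pairs $(L_v,L_{v'})$ form a frame on $M$.
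\end{lemma}

\begin{proof}
For every tight $J$, property~\ref{q:part} gives $w(Q_v(J))+w(Q_{v'}(J))\gtrsim2k$. Each of these sets lies in a neighborhood, so
\begin{equation}\label{eq:tight}
w(Q_v(J))\approx k\quad\text{and}\quad Q_v(J)\approx N(v').
\end{equation}
In particular, $w(L_v)\approx k$. The sets $L_v$ are disjoint by~\ref{q:part}.

Fix $i_v\in\pi(L_v)$ for each $v\in I$. We replace the nonexceptional edges of $I$ one at a time, maintaining a tight configuration $J$. Let $vv'$ be the next edge. By~\eqref{eq:tight}, $Q_v(J)\approx L_v$, so we can choose $x\in Q_v(J)\cap L_v\cap V_{i_v}$. Choose $x'$ similarly. Then $xx'$ is an edge, and it can replace $vv'$ by~\ref{q:swap}. Since $x$ is complete to $Q_{v'}(I)$, we have $N(x)\approx N(v)$, and likewise $N(x')\approx N(v')$. So tightness is preserved.

Let $J$ be the final configuration. If there is an exceptional edge $vv'$, then $v\in Q_v(J)\approx L_v$, and hence $i_v\in M_v(J)$. Similarly, $i_{v'}\in M_{v'}(J)$. In either case the pairs $i_vi_{v'}$ form a spanning tree.
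\end{proof}

\subsection{Two tripartite estimates}

The first estimate is the cycle summation of~\cite[Section 3]{FX26}, for sets of unequal size. The underlying comparison of degrees goes back to Graver (see~\cite{BES75}). An \emph{independent triple} of $(A,B,C)$ has one vertex in each of the three sets and spans no edge.

\begin{lemma}\label{lem:cycle}
Let $A_0,A_1,A_2$ be disjoint nonempty sets in a graph of maximum degree $\Delta$, with $|A_0|+|A_1|+|A_2|>3\Delta$ and no independent triple. Then, for some $i\in\mathbb Z_3$, a vertex of $A_i$ is complete to $A_{i+1}$.
\end{lemma}

\begin{proof}
Direct each nonedge between $A_i$ and $A_{i+1}$ towards $A_{i+1}$. If the conclusion fails, then every vertex has an out-neighbor, so there is a directed cycle, of length $3\ell$ say. For $u\in A_i$, let $p(u)=|N(u)\cap A_{i+1}|$. The ends of an arc $(u,v)$ with $u\in A_i$ dominate $A_{i-1}$, and therefore $|A_{i-1}|\le\Delta-p(u)+p(v)$. Summing around the cycle gives $\ell\sum_i|A_i|\le3\ell\Delta$, a contradiction.
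\end{proof}

\begin{lemma}\label{lem:load}
Let $A_1,B_1,A_2,B_2,C$ be disjoint sets in an admissible graph, with $w(C)\approx2k-1$. Suppose that, for $j=1,2$, we have $w(A_j)+w(B_j)\gtrsim2k$ and $(A_j,B_j,C)$ has no independent triple. Then $A_j$ is complete to $B_j$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $a\in A_j$ and $b\in B_j$ are nonadjacent. Put
\begin{align*}
\alpha&=w(B_j\cap N(a)),&\lambda&=w(B_j\setminus N(a)),\\
\beta&=w(A_j\cap N(b)),&\mu&=w(A_j\setminus N(b)).
\end{align*}
Since $\{a,b\}$ dominates $C$, we have $\alpha+\beta\lesssim1$, and so $\lambda+\mu\gtrsim2k-1$. The set $C\setminus N(a)$ has weight $\gtrsim k-1+\alpha$ and is complete to $B_j\setminus N(a)$. The symmetric statement holds for $C\setminus N(b)$. Hence $\lambda,\mu\lesssim k$, and consequently $\lambda,\mu\gtrsim k-1$. In units of $(n/(2k-1))^2$, the number of edges between $C$ and $A_j\cup B_j$ is
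\[
\gtrsim(k-1+\alpha)\lambda+(k-1+\beta)\mu\gtrsim(k-1)(\lambda+\mu+\alpha+\beta)\gtrsim2k(k-1).
\]
If this happens for both values of $j$, then the degree bound on $C$ gives $4k(k-1)\le k(2k-1)$. This is false for $k\ge2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:partition}}

Apply Lemma~\ref{lem:removal} to $G$, and then delete edges for as long as no IT appears. The resulting graph $R$ is admissible and has no IT, while $R-e$ has an IT for every edge $e$. Only $o(n)$ vertices were deleted and only $o(n)$ edges were added at each vertex, so a vertex that blocks a set in $R$ also blocks it in $G$. We work in $R$, and suppose that no vertex blocks a set along any subsequence.

A \emph{saturated pair} consists of two disjoint sets $L,L'$ of weight $\approx k$ that are complete to each other. Every $x\in L$ then satisfies $N(x)\approx L'$. The first claim provides the extra room that is needed when $r=5$.

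\begin{claim}\label{clm:five}
If $k=2$, then along no subsequence does $R$ contain two disjoint saturated pairs.
\end{claim}

\begin{proof}
Suppose that it does. Shrink the four sets so that each of their nonempty intersections with a part is linear. Only $o(n^2)$ edges leave their union. After deleting a negligible set of other vertices, we may assume that, for each of the four sets $L$, every vertex outside $L'$ has $o(n)$ neighbors in $L$. Hence a partial IT avoiding $L'$ can be extended greedily, using vertices of $L$, to any unused parts that meet $L$. In particular,
\begin{equation}\label{eq:avoid}
R-L'\text{ has no IT on }[5]\setminus\pi(L).
\end{equation}
The sets $\pi(L)$ and $\pi(L')$ are disjoint because parts are independent. Assume that $|\pi(L)|\ge|\pi(L')|$ and $|\pi(L)|\ge2$. Up to relabelling, there are three possibilities.
\begin{itemize}
\item If $\pi(L)\supseteq\{1,2,3\}$, then a vertex of $L\cap V_1$ blocks $\{4,5\}$ by~\eqref{eq:avoid}.
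\item If $\pi(L)=\{1,2\}$ and $\pi(L')=\{3\}$, then a vertex of $V_3\setminus L'$ blocks $\{4,5\}$ by~\eqref{eq:avoid}.
\item If $\pi(L)=\{1,2\}$ and $\pi(L')=\{3,4\}$, then by~\eqref{eq:avoid} neither $(V_1\setminus L,V_2\setminus L,V_5)$ nor $(V_3\setminus L',V_4\setminus L',V_5)$ has an independent triple. By Lemma~\ref{lem:load}, we may assume that $V_3\setminus L'$ is complete to $V_4\setminus L'$. Then a vertex of $L$ blocks $\{3,4\}$.
\end{itemize}
Thus each of the four sets lies in a single part, and no part is large enough for two of them. Say that the first pair lies in $V_1\cup V_2$ and the second in $V_3\cup V_4$. Let $A$ and $B$ consist of the other vertices of $V_1\cup V_2$ and $V_3\cup V_4$, respectively. An independent triple of $(A,B,V_5)$ would extend greedily to an IT, so there is none. These sets have total weight $\approx7>3k$, and no vertex is complete to $V_5$. By Lemma~\ref{lem:cycle} and symmetry, some vertex of $B\cup V_5$ is complete to $A$. It blocks $\{1,2\}$, a contradiction.
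\end{proof}

We next find a set $M$ with $|M|\in\{2k,2k+1\}$ and a frame on $M$ with the following properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{f:cover} The sets of the frame cover all but a negligible subset of $V_M$.
\item\label{f:vertex} For each set $L$ of the frame, some vertex of $L'$ is complete to $L$.
\item\label{f:complete} The two sets of each pair are complete to each other, except possibly for one pair when $|M|=2k$.
\end{enumerate}

\medskip\noindent\textbf{Case 1.} There is a tight configuration $I$ on a set $M=[r]\setminus\{h\}$.

Let $J$ be any tight configuration on $M$. Since $w(V_M)\approx2k(2k-1)=k|J|$, the set $N(J)\setminus V_M$ is negligible. So $C=V_h\setminus N(J)$ has weight $\approx2k-1$. By~\ref{q:extend}, $(Q_v(J),Q_{v'}(J),C)$ has no independent triple. The vertex $v'$ has no neighbor in $C$, and no vertex is complete to $C$. Therefore $Q_v(J)\subseteq N(v')$. By~\ref{q:part}, the sets $Q_v(I)$ are disjoint and $w(Q_v(I))+w(Q_{v'}(I))\gtrsim2k$. Lemma~\ref{lem:load} shows that $I$ has at most one exceptional edge. The frame given by Lemma~\ref{lem:tight} satisfies \ref{f:cover}--\ref{f:complete}; for an exceptional edge, its two ends witness~\ref{f:vertex}.

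\medskip\noindent\textbf{Case 2.} Case 1 holds along no subsequence.

By Lemma~\ref{lem:domination} and~\eqref{eq:sizes}, for large $n$ every edge of $R$ lies in a configuration on $[r]$. All configurations in this case are on $[r]$. As in~\cite{HS06}, the aim is to show that each component of $R$ is spanned by a complete bipartite graph. Since $w(V(R))\approx4k^2-1$, properties~\ref{q:part} and~\ref{q:none} show that the sets $Q_v$ of any configuration are disjoint and satisfy
\begin{equation}\label{eq:Q}
w(Q_v)+w(Q_{v'})\gtrsim2k-1,\qquad k-1\lesssim w(Q_v)\lesssim k.
\end{equation}
The following claims hold for all configurations $I$ when $n$ is large. Each is proved by considering a subsequence of counterexamples.

\begin{claim}\label{clm:two}
There is a constant $\varepsilon>0$ such that $w(Q_u)+w(Q_v)\ge k+\varepsilon$ whenever $u$ and $v$ lie in different edges of $I$.
\end{claim}

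\begin{proof}
For $k\ge3$, use~\eqref{eq:Q}. Let $k=2$, and suppose that $w(Q_u)+w(Q_v)\lesssim2$. The vertices with no neighbor in $I\setminus\{u',v'\}$ have weight $\gtrsim15-12=3$. By~\ref{q:none}, each of them lies in $Q_u$, in $Q_v$, or in $N(u')\cap N(v')$. Thus $w(N(u')\cap N(v'))\gtrsim1$, and so $w(N(u')\cup N(v'))\lesssim3$. For each of the other two edges $zz'$ of $I$, property~\ref{q:part} now gives $w(Q_z)+w(Q_{z'})\gtrsim15-3-8=4$. These two pairs are saturated, contrary to Claim~\ref{clm:five}.
\end{proof}

\begin{claim}\label{clm:noedge}
If $u$ and $v$ lie in different edges of $I$, then no edge joins $Q_u$ to $Q_v$.
\end{claim}

\begin{proof}
Suppose that $x\in Q_u$ and $y\in Q_v$ are adjacent. Take a configuration $J$ containing $x$ and $y$, and put $X=Q_x(J)$ and $Y=Q_y(J)$. Then
\[
N(x)\supseteq Y\cup Q_{u'},\qquad N(y)\supseteq X\cup Q_{v'}.
\]
Suppose first that $Y\cap Q_{u'}$ and $X\cap Q_{v'}$ are both nonempty. A vertex of $Y\cap Q_{u'}$ is complete to $X\cup Q_u$. As $Q_u$ and $Q_{v'}$ are disjoint,
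\[
w(X)+w(Q_u)+w(Q_{v'})\le w(X\cup Q_u)+w(X\cup Q_{v'})\lesssim2k.
\]
Symmetrically, $w(Y)+w(Q_v)+w(Q_{u'})\lesssim2k$. Adding these bounds and using~\eqref{eq:Q} gives $3(2k-1)\le4k$, which is false.

We may therefore assume that $Y\cap Q_{u'}=\varnothing$. The degree bound at $x$ and~\eqref{eq:Q} force
\[
k=2,\qquad w(Y)\approx w(Q_{u'})\approx1,\qquad N(x)\approx Y\cup Q_{u'},\qquad w(X)\approx2.
\]
The degree bound at $y$ then shows that $Q_{v'}\setminus X$ is negligible. By Claim~\ref{clm:two}, both $Q_v$ and $Q_{v'}$ have weight $\gtrsim1+\varepsilon$. In particular, $Q_v\setminus N(x)$ is linear.

By~\ref{q:none}, the seven vertices of $J\setminus\{x\}$ dominate $V(R)\setminus Y$, which has weight $\approx14$. So only a negligible set of vertices have two neighbors among them. Hence some $q\in Q_v\setminus N(x)$ has exactly one neighbor $z$ in $J$, and $z\ne x$. By~\ref{q:none}, $q$ lies in $Q_{z'}(J)$ and is complete to $Q_z(J)$, which is disjoint from $X$. Since $q$ is also complete to $Q_{v'}$,
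\[
w(N(q))\ge w(Q_z(J))+w(Q_{v'}\cap X)\gtrsim2+\varepsilon,
\]
a contradiction.
\end{proof}

\begin{claim}\label{clm:cover}
The sets $Q_v$ with $v\in I$ cover $V(R)$.
\end{claim}

\begin{proof}
By~\ref{q:part}, an uncovered vertex $z$ has neighbors $u,v$ in different edges of $I$. Among all such $I$ and $z$, choose a pair minimizing $|N(z)\cap I|$. By Claim~\ref{clm:two}, $z$ is not complete to $Q_u\cup Q_v$. Say that $x\in Q_u$ is not adjacent to $z$. Replacing $u$ by $x$ gives a configuration $J$ in which $z$ has fewer neighbors. By minimality, all of them lie in $\{v,v'\}$. Then $z\in Q_v(J)\cup Q_{v'}(J)$, whereas $u\in Q_x(J)\cup Q_{u'}(J)$. The edge $zu$ contradicts Claim~\ref{clm:noedge} for $J$.
\end{proof}

By Claims~\ref{clm:noedge} and~\ref{clm:cover}, the sets $Q_v\cup Q_{v'}$ are the $2k$ components of $R$, whichever configuration is used. Suppose that two configurations split a component differently. That component then has a partition into three nonempty sets that are complete to one another. Any two of these lie in a neighborhood, so the component has weight $\lesssim3k/2$. By~\eqref{eq:Q}, $k=2$. The other three components have total weight $\gtrsim12$, so they give three saturated pairs, contrary to Claim~\ref{clm:five}.

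Thus all configurations have the same pairs $\{Q_v,Q_{v'}\}$. By repeated use of~\ref{q:swap}, any choice of one vertex from each set $Q_v$ is a configuration. So these pairs form a frame on $[r]$ satisfying \ref{f:cover}--\ref{f:complete}. This finishes Case 2.

\medskip
In both cases, let $(L,L')$ and $M=S\cup S'$ be given by Lemma~\ref{lem:cut}. By~\ref{f:cover} and~\ref{f:vertex}, $V_S$ is almost covered by $2|S|-1$ sets of weight $\lesssim k$. Hence
\begin{equation}\label{eq:side}
(2k-1)|S|\le k(2|S|-1),
\end{equation}
that is, $|S|\ge k$. Similarly, $|S'|\ge k$. By~\ref{f:complete}, we may name the sides so that $|S|=k$ and all $k-1$ pairs inside $V_S$ are complete. Equality holds in~\eqref{eq:side}, so these pairs are saturated.

An IT on $S$ contained in the saturated pairs would have only $o(n)$ neighbors outside $V_S$. By Lemma~\ref{lem:many}, it would extend to an IT of $R$. So there is no such IT. Take $y\in L'$ complete to $L$. Then $\pi(y)\notin S$, and all but $o(n)$ vertices of $V_S\setminus N(y)$ lie in the saturated pairs. Hence $y$ blocks $S$. This contradiction proves Lemma~\ref{lem:partition}.\qed

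\section{Proof of Theorem~\ref{thm:lower}}\label{sec:local}

Both bounds in Theorem~\ref{thm:lower} follow from a statement about a single pair of vertices.

\begin{theorem}\label{thm:local}
For every $k\ge2$ there is $\gamma>0$ with the following property. If $r=2k+1$, $G\in\mathcal G_r(n)$ and $(2k-1)\Delta(G)<kn$, then some two vertices of $G$ lie together in at least $\gamma n^{r-2}$ ITs.
\end{theorem}

We give the deduction before proving this theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower} (assuming Theorem~\ref{thm:local})]
Let $G\in\mathcal G_r(n)$ satisfy $\Delta(G)\le\Delta_r(n)-t$, where $t\ge1$. Put $m=\lceil t/(3k)\rceil$ and $\rho=2^{2-r}\gamma$. Call a pair of vertices \emph{heavy} if it lies in at least $\rho n^{r-2}$ ITs. We claim that some part has $m$ vertices that each lie in at least $m$ heavy pairs.

Otherwise, delete exactly $m-1$ vertices from each part, including all those in at least $m$ heavy pairs, and turn each remaining heavy pair into an edge. The new graph $G'$ has parts of size $n'=n-m+1\ge n/2$, and $\Delta(G')\le\Delta(G)+m-1$. By~\eqref{eq:sigma},
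\[
kn'-(2k-1)\Delta(G')\ge t-(3k-1)(m-1)>0.
\]
Theorem~\ref{thm:local} gives a pair lying in at least $\rho n^{r-2}$ ITs of $G'$. These are also ITs of $G$. So the pair is heavy and hence is an edge of $G'$, which is impossible.

Let $X\subseteq V_i$ consist of $m$ such vertices, and select $m$ heavy pairs at each of them. An IT contains fewer than $r$ selected pairs, so
\[
\tau(G)\ge\frac{\rho m^2n^{r-2}}{r}\ge\frac{\rho}{9k^2r}\,t^2n^{r-2}.
\]

Now suppose that $G$ has no IT$(s)$. Since $t\le n$ and $\zeta_s(n)\ge1$, we may assume that $n$ is large. At least $m^2/r$ selected pairs join $X$ to one part $V_j$. From each of the other $r-2$ parts, choose $s$ vertices independently and uniformly at random. A selected pair between $X$ and $V_j$ \emph{survives} if the chosen vertices are distinct and each of their $s^{r-2}$ transversals extends the pair to an IT. Applying Jensen's inequality once for each of the $r-2$ parts, as in~\cite{Er64}, shows that the second condition has probability at least $\rho^{s^{r-2}}$. The first fails with probability $O(1/n)$. So each of these pairs survives with probability at least $\beta=\rho^{s^{r-2}}/2$.

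Fix a choice for which at least $\beta m^2/r$ pairs survive. They form a $K_{s,s}$-free bipartite graph between $X$ and $V_j$, because $G$ has no IT$(s)$. Each vertex of $X$ has degree at most $m$ in this graph, so at least $\beta m/(2r)$ of them have degree at least $\beta m/(2r)$. Therefore $\zeta_s(n)\ge\beta m/(2r)\ge\beta t/(6kr)$, as required.
\end{proof}

For the remainder of the section, suppose that Theorem~\ref{thm:local} is false. Replacing every vertex by $\ell$ nonadjacent twins multiplies $n$ and $\Delta(G)$ by $\ell$, and multiplies the number of ITs through a pair by $\ell^{r-2}$. So there is a sequence of graphs $G\in\mathcal G_r(n)$ with $n\to\infty$ such that
\begin{equation}\label{eq:counter}
(2k-1)\Delta(G)<kn\quad\text{and every pair lies in $o(n^{r-2})$ ITs.}
\end{equation}
Then $G$ is admissible, every vertex lies in $o(n^{r-1})$ ITs, and $\tau(G)=o(n^r)$.

Lemma~\ref{lem:partition} provides a blocked set. Subsection~\ref{sub:structure} describes its structure, and Subsection~\ref{sub:move} shows that each blocked set yields another. In Subsection~\ref{sub:end}, two such steps lead to a contradiction.

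\subsection{The structure of a blocked set}\label{sub:structure}

\begin{lemma}\label{lem:blocked}
Suppose that $y$ blocks $S$. Then $N(y)\setminus V_S$ is negligible. Moreover, there is a frame on $S$, disjoint from $N(y)$, each of whose sets $L$ has the following properties: $w(L)\approx k$, every nonempty $L\cap V_i$ is linear, and $N(x)\approx L'$ for all $x\in L$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:removal} to $G[V_S\setminus N(y)]$ to obtain a $k$-partite graph $R$ with no IT. Let $M\subseteq S$ and $I$ be given by Lemma~\ref{lem:domination}. Then
\[
(2k-1)|M|-k\le(2k-1)|M|-w(N(y)\cap V_M)\lesssim k|I|\le2k(|M|-1).
\]
This forces $|M|\ge k$. So $M=S$, and all terms above are equal up to $o(1)$. Hence $w(N(y)\cap V_S)\approx k$, which is the first assertion. Also $w(V(R))\approx2k(k-1)$, and $I$ is a tight configuration of $R$. By~\ref{q:none}, Lemma~\ref{lem:tight} applies in $R$ with no exceptional edge. In the resulting frame, each $x\in L$ is complete to $L'$ in $R$. It is therefore adjacent in $G$ to all but $o(n)$ vertices of $L'$, and the degree bound gives $N(x)\approx L'$.
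\end{proof}

\subsection{Moving to another blocked set}\label{sub:move}

This is the step that uses the strict inequality in~\eqref{eq:counter}.

\begin{lemma}\label{lem:move}
If $y$ blocks $S$, then some vertex of $V_S$ blocks $S^*=[r]\setminus(S\cup\{\pi(y)\})$.
\end{lemma}

\begin{proof}
Take the frame from Lemma~\ref{lem:blocked}. For $q\in V_S$, let
\[
\phi(q)=|N(q)\cap\{y\}|+\sum_L\frac{|N(q)\cap L|}{|L|},
\]
where $L$ ranges over the $2k-2$ sets of the frame. Counting edges from their other ends gives
\[
\sum_{q\in V_S}\phi(q)\le(2k-1)\Delta(G)<kn=|V_S|.
\]
Fix $q$ with $\phi(q)<1$. Then $q$ is not adjacent to $y$, and it is not complete to any set of the frame.

Suppose that we assign to each set $L$ of the frame a nonempty subset $U_L$ lying in a single part. These subsets define a spanning tree on $S$. Root it at $\pi(q)$, and from each pair \emph{keep} the subset farther from the root. The kept subsets come from different pairs, and there is exactly one in each part indexed by $S\setminus\{\pi(q)\}$. By Lemma~\ref{lem:blocked}, a vertex of a kept subset has $o(n)$ neighbors in the other kept subsets, and $o(n)$ neighbors outside $V_S$.

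Assume first that $L_0\setminus N(q)$ is negligible for some set $L_0$ of the frame. Then $N(q)\approx L_0$. Choose $u\in L_0\setminus N(q)$, put $U_{L_0}=\{u\}$, and take every other $U_L$ to be linear. Form a transversal from $q$, one vertex of each kept subset, and an IT on $[r]\setminus S$. By Lemma~\ref{lem:many}, there are $\Omega(n^{k+1})$ choices for this last IT. Hence all but an $o(1)$ proportion of these transversals are independent. If $\{u\}$ is kept, then $\{q,u\}$ lies in $\Omega(n^{r-2})$ ITs. If not, then $q$ lies in $\Omega(n^{r-1})$ ITs. Both conclusions contradict~\eqref{eq:counter}.

We can therefore take every $U_L$ to be a linear subset of $L\setminus N(q)$. Suppose that $G-N(q)$ has $\Omega(n^k)$ ITs on $S^*$. Form a transversal from $y$, $q$, one vertex of each kept subset, and one of these ITs. The vertex $y$ has no neighbor in the frame and $o(n)$ neighbors in $V_{S^*}$, so again almost all of these transversals are independent. Then $\{y,q\}$ lies in $\Omega(n^{2k-1})=\Omega(n^{r-2})$ ITs, contrary to~\eqref{eq:counter}. Thus $q$ blocks $S^*$.
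\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{sub:end}

By Lemma~\ref{lem:partition}, some vertex $y\in V_h$ blocks a set $S$. By Lemma~\ref{lem:move}, some $q\in V_i$ with $i\in S$ blocks $S^*=[r]\setminus(S\cup\{h\})$. A second application shows that some vertex blocks
\[
T=[r]\setminus(S^*\cup\{i\})=(S\setminus\{i\})\cup\{h\}.
\]
Take frames on $S$ and on $T$ from Lemma~\ref{lem:blocked}, and call the union of the two sets of a pair a \emph{piece}. Each frame has $k-1$ disjoint pieces of weight $\approx2k$. A part meets at most one set of each pair, since a tree has no loops. So its intersection with a piece has weight $\lesssim k$.

If two pieces $K$ and $\tilde K$ intersect, then $K\approx\tilde K$. Indeed, a vertex $x\in L\cap\tilde L$ gives $L'\approx N(x)\approx\tilde L'$, and a vertex of $L'\cap\tilde L'$ then gives $L\approx\tilde L$.

Some piece $\tilde K$ on $T$ is disjoint from all pieces on $S$. Otherwise the pieces on $T$, of total weight $\approx2k(k-1)$, would be almost contained in $V_{S\cap T}$, whose weight is only $(2k-1)(k-1)$. Let $Z$ be the set of vertices of $V_{S\cup T}$ lying neither in $\tilde K$ nor in a piece on $S$. Then
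\begin{equation}\label{eq:Z}
w(Z)\approx(k+1)(2k-1)-2k^2=k-1.
\end{equation}
None of the other $k-2$ pieces on $T$ fits inside $Z$. Each therefore meets, and so almost coincides with, a piece on $S$. Consequently $k-2$ of the pieces on $S$ are almost contained in $V_T$ and meet $V_i$ in negligible sets. The piece $\tilde K$ also misses $V_i$. This leaves just one piece, so $w(Z\cap V_i)\gtrsim(2k-1)-k=k-1$. The part $V_h$ misses all pieces on $S$, so likewise $w(Z\cap V_h)\gtrsim k-1$.

Together with~\eqref{eq:Z}, this gives $2(k-1)\le k-1$, which is impossible for $k\ge2$. This proves Theorem~\ref{thm:local}, and with it Theorem~\ref{thm:lower}.\qed

\section*{Declaration of AI use}

This paper, including its proofs, was written by an AI system. It has not been independently refereed.

\end{document}
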